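\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Hp}{H_{\p}}
\newcommand{\Hpe}{H_{\p}^{\varepsilon}}
\newcommand{\nuG}[1]{\nu_{G_{#1}}}
\newcommand{\nuS}[1]{\nu_{S_{#1}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cK}{\mathcal{K}}
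\newcommand{\subsect}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[The $L^2$ Approximation to Wiener Measure]{The $L^2$ Approximation to Wiener Measure for Curvature of Either Sign and Arbitrary Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Path integrals, finite dimensional approximations, Wiener measure, scalar curvature}

\begin{document}

\begin{abstract}
The $L^2$ metric on piecewise geodesic paths in a Riemannian manifold defines a finite dimensional path integral. For equally spaced partitions and bounded non-positive curvature, Laetsch proved convergence to Wiener measure weighted by $\exp(-\tau_G\int_0^1\Scal)$, where $\tau_G=\frac{2+\sqrt3}{20\sqrt3}$. We prove this on every complete manifold whose sectional curvature, of either sign, is $o(r^2)$ at distance $r$ from the base point. The conclusion can fail if the curvature is $O(r^2)$, even with bounded Ricci curvature. For arbitrary partitions we find all the limits: $\tau_G$ is replaced by a function of time, and exactly the measurable functions with values in $[\frac1{15},\tau_G]$ occur. We characterize the partitions that give $\tau_G$. On compact manifolds we obtain the optimal rate of convergence in total variation at the partition times.
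\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d\geq2$, with base point $o$. We measure the size of its curvature by
\[
\kappa(r)=\sup\{|\sec(\Sigma)|:\Sigma\subset T_xM\text{ a plane},\ \dist(o,x)\leq r\}.
\]
Write $W(M)$ for the space of continuous paths $\sigma:[0,1]\to M$ with $\sigma(0)=o$, under the uniform distance. Write $W_r$ for the set of those paths that stay within distance $r$ of $o$. Wiener measure $\nu$ on $W(M)$ is the law of the Brownian motion generated by $\frac12\Delta_M$, restricted to the event that it has not exploded by time $1$.

The formal expression
\begin{equation}\label{eq.formal}
\frac1Z\int_{W(M)}f(\sigma)\exp\Big\{-\frac12\int_0^1|\sigma'(s)|^2ds\Big\}\,\mathcal D\sigma
\end{equation}
is used in physics to quantize a particle moving on $M$. One way to give it a meaning is to integrate over piecewise geodesic paths, with $\mathcal D\sigma$ the volume of a Riemannian metric on that finite dimensional space, and then to refine the partition. The limit typically contains a multiple of the scalar curvature, and the multiple depends on the metric. This paper determines the limits for the $L^2$ metric.

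\section{Main Results}
Let $\p=\{0=s_0<s_1<\dots<s_n=1\}$, $\Delta_i=s_i-s_{i-1}$ and $|\p|=\max_i\Delta_i$. Let $\Hp(M)\subset W(M)$ consist of the paths that are geodesics, minimizing or not, on every $[s_{i-1},s_i]$. As in \cite{La}, set
\[
G_\p(X,Y)=\int_0^1g(X(s),Y(s))\,ds,\qquad
d\nuG{\p}=\frac1{Z_{G_\p}}e^{-\frac12\int_0^1|\sigma'(s)|^2ds}\,d\Vol_{G_\p},
\]
where $Z_{G_\p}$ is the constant that gives total mass one when $M=\re^d$. For a bounded measurable $\tau:[0,1]\to\re$ put
\[
Y_\tau(\sigma)=\int_0^1\tau(s)\Scal(\sigma(s))\,ds,\qquad d\nu_\tau=e^{-Y_\tau}d\nu .
\]
Finally, let
\[
\tau_G=\frac{2+\sqrt3}{20\sqrt3}=\frac{3+2\sqrt3}{60}.
\]

\begin{thm}\label{thm.main}
Suppose that $\kappa(r)=o(r^2)$ as $r\to\infty$, as is the case for every compact $M$. Then $\nu_{\tau_G}$ is finite, and for $\p=\{0,1/n,\dots,1\}$ and all bounded continuous $f:W(M)\to\re$,
\[
\lim_{n\to\infty}\int_{\Hp(M)}f\,d\nuG{\p}=\int_{W(M)}f(\sigma)\,e^{-\tau_G\int_0^1\Scal(\sigma(s))ds}\,d\nu(\sigma).
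\]
\end{thm}

The growth condition cannot be weakened to $O(r^2)$, and it cannot be replaced by a bound on the Ricci curvature.

\begin{thm}\label{thm.example}
There is a complete five-dimensional manifold with bounded Ricci curvature and $\kappa(r)=O(r^2)$ on which $\nuG{\p}$ has infinite mass for every partition $\p$.
\end{thm}

Theorem \ref{thm.main} is a special case of a result for arbitrary partitions. Let $K_\p$ be the symmetric matrix of the quadratic form
\begin{equation}\label{eq.KP}
\sum_{i=1}^n\frac4{\Delta_i}\,(y_{i-1}^2+y_{i-1}y_i+y_i^2),\qquad y_n:=0,
\end{equation}
in the variables $y_0,\dots,y_{n-1}$. Let $\Gamma=K_\p^{-1}$, and read entries of $\Gamma$ with an index $n$ as zero. Define a step function $\tau_\p$ by giving it on $(s_{i-1},s_i]$ the value
\begin{equation}\label{eq.tau}
\tau_i=\frac1{15}+\frac{2\Gamma_{i-1,i-1}-\Gamma_{i-1,i}+2\Gamma_{i,i}}{15\,\Delta_i}.
\end{equation}
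This function depends only on $\p$. With the convention $\Delta_j=0$ for $j\notin\{1,\dots,n\}$, we measure the irregularity of $\p$ by
\[
V(\p)=\sum_{j=0}^n|\Delta_{j+1}-\Delta_j|.
\]
We write $\rightharpoonup$ for weak convergence in $L^2[0,1]$, and $\Rightarrow$ for convergence of finite measures against bounded continuous functions on $W(M)$.

\begin{thm}\label{thm.partitions}
Suppose that $\kappa(r)=o(r^2)$, and let $\p_k$ be partitions with $|\p_k|\to0$.
\begin{enumerate}
\item[(a)] The sequence $\tau_{\p_k}$ has a weakly convergent subsequence. The limits that occur, as $(\p_k)$ varies, are exactly the measurable functions $\tau:[0,1]\to[\frac1{15},\tau_G]$.
\item[(b)] If $\tau_{\p_k}\rightharpoonup\tau$, then $\nuG{\p_k}\Rightarrow\nu_\tau$.
\item[(c)] If $\Scal\not\equiv0$, then $\nuG{\p_k}\Rightarrow\nu_{\tau_G}$ if and only if $V(\p_k)\to0$.
\end{enumerate}
With no condition on $\kappa$, the convergence in (b) still holds against every bounded continuous $f$ that vanishes outside some $W_r$.
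\end{thm}

For compact $M$ and constant $\tau$, the Feynman--Kac formula associates $\nu_\tau$ with the Hamiltonian $-\frac12\Delta_M+\tau\Scal$. So the $L^2$ metric produces every $\tau\in[\frac1{15},\tau_G]$, depending on how time is sliced, and equal spacing gives the largest value.

Our last result is quantitative. Let $\ev(\sigma)=(\sigma(s_1),\dots,\sigma(s_n))\in M^n$.

\begin{thm}\label{thm.rate}
If $M$ is compact, there is a constant $C=C(M)$ such that for all $\p$,
\[
\big\|\ev_*\nuG{\p}-\ev_*\nu_{\tau_\p}\big\|_{\mathrm{TV}}\leq C|\p|^{1/2}.
\]
For equally spaced partitions, $\|\ev_*\nuG{\p}-\ev_*\nu_{\tau_G}\|_{\mathrm{TV}}\leq Cn^{-1/2}$. On the unit sphere $S^3$ this last distance is at least $cn^{-1/2}$ for some $c>0$ and all large $n$.
\end{thm}

\subsect{Remarks}
This interpretation of Eq.~\eqref{eq.formal} is due to Andersson and Driver \cite{AD}. They used Riemann sum versions of the $H^1$ and $L^2$ metrics on compact manifolds and found the coefficients $0$ and $\frac16$, for all partitions of small mesh. Their schemes were developed further by B\"ar and Pf\"affle \cite{BP}, Li \cite{Li} and Wu \cite{Wu}, and Ludewig \cite{Lu} gives a survey. Lim \cite{Lim} treated the integral $H^1$ metric on compact manifolds with restricted non-negative curvature.

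The closest earlier result, and the only one we know for $G_\p$, is that of Laetsch \cite[Theorem 2.1]{La}. He found the constant $\tau_G$ and proved the conclusion of Theorem \ref{thm.main} when the sectional curvature is non-positive and the curvature tensor and its derivative are bounded. His estimates corresponding to Proposition \ref{prop.L1} below have order $n^{-1/4}$.

We keep the general plan of \cite{AD,Lim,La}: compute the density of $\nuG{\p}$ with respect to a geodesic random walk, bound its moments, and expand it when all steps are short. The sign condition enters \cite{La} through a basis of Jacobi fields that does not exist at conjugate points. We avoid that basis by allowing Jacobi fields to jump and treating continuity as a constraint. The determinant identity behind this is classical, and Fixman \cite{Fi} used it in the same way for constrained polymer chains. Here it gives a bound on the density for all paths and all partitions. It also gives a minimum principle for $\tau_\p$, which takes the place of the spectral computation in \cite{La}.

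\section{Background and Notation}
Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $d$, as do the constants in $O(\cdot)$. Constants $C_r$ may also depend on $M$, $o$ and $r$. We write $\|\cdot\|$ for the operator norm of a matrix and set
\[
\psi(x)=\min(x,x^2),\qquad x\geq0.
\]

\subsect{Cartan's Development Map}
Identify $T_oM$ with $\re^d$, and let $u(s):\re^d\to T_{\sigma(s)}M$ be parallel translation along $\sigma\in\Hp(M)$. The increments of the anti-development of $\sigma$ are
\[
\xi_i=\Delta_i\,u(s_{i-1})^{-1}\sigma'(s_{i-1}+)\in\re^d .
\]
Since $M$ is complete, $\xi=(\xi_1,\dots,\xi_n)$ is a diffeomorphism from $\Hp(M)$ onto $(\re^d)^n$. The path up to time $s_i$ depends only on $\xi_1,\dots,\xi_i$. Its $i$th segment has length $|\xi_i|$, and $\int_0^1|\sigma'|^2ds=\sum_i|\xi_i|^2/\Delta_i$.

\subsect{Jacobi Fields}
A tangent vector $X\in T_\sigma\Hp(M)$ is a continuous piecewise Jacobi field with $X(0)=0$ \cite[Proposition 4.4]{AD}. For $t\in[0,1]$ and $s=s_{i-1}+t\Delta_i$, put $h_i(t)=u(s)^{-1}X(s)$. Jacobi's equation becomes
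\begin{equation}\label{eq.jacobi}
h_i''=A_ih_i,\qquad A_i(t)v=u(s)^{-1}R\big(u(s)\xi_i,u(s)v\big)u(s)\xi_i,
\end{equation}
where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The remaining conditions on $X$ are $h_1(0)=0$ and $h_{i+1}(0)=h_i(1)$.

Each $A_i(t)$ is symmetric. With $\Ric_i=u(s_{i-1})^{-1}\Ric\,u(s_{i-1})$,
\begin{equation}\label{eq.trace}
\tr A_i(0)=-\langle\Ric_i\xi_i,\xi_i\rangle,\qquad\tr\Ric_i=\Scal(\sigma(s_{i-1})).
\end{equation}
Let $a_i=\sup_t\|A_i(t)\|$ and $\omega_i=\sup_t\|A_i(t)-A_i(0)\|$. Since $\nabla R$ is bounded on balls,
\begin{equation}\label{eq.ai}
a_i\leq\kappa(r)|\xi_i|^2\quad\text{and}\quad\omega_i\leq C_r|\xi_i|^3\qquad\text{for }\sigma\in\Hp(M)\cap W_r.
\end{equation}

\section{A Previous Result and Its Local Form}
Let $\nuS{\p}$ be the probability measure on $\Hp(M)$ under which the $\xi_i$ are independent centered Gaussian vectors with covariances $\Delta_iI$. We write $\E$ for its expectation. By \cite[Theorem 4.10]{AD}, this is the measure that Andersson and Driver obtain from the Riemann sum $H^1$ metric.

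\begin{thm}[{\cite[Theorem 1.8]{AD}}]\label{thm.AD}
If $M$ is compact and $|\p_k|\to0$, then $\nuS{\p_k}\Rightarrow\nu$.
\end{thm}

We localize this in the standard way, as in \cite{Wu}.

\begin{cor}\label{cor.AD}
Let $M$ be complete and $|\p_k|\to0$. Let $\tau^k$ be uniformly bounded functions with $\tau^k\rightharpoonup\tau$. If $f$ is bounded, continuous and zero outside $W_r$, then
\[
\int fe^{-Y_{\tau^k}}\,d\nuS{\p_k}\longrightarrow\int f\,d\nu_\tau .
\]
\end{cor}
\begin{proof}
Double a compact smooth domain containing the ball $B(o,r+2)$, and smooth the metric near the seam. This gives a compact manifold containing an isometric copy of $B(o,r+1)$. The set $W_r$ and the restrictions of $\nu$ and $\nuS{\p}$ to it are the same for the two manifolds, and $f$ extends continuously by zero. So we may assume that $M$ is compact.

The functions $Y_{\tau^k}$ are then uniformly bounded and uniformly Lipschitz, and they converge pointwise to $Y_\tau$. Hence they converge uniformly on compact sets. By Theorem \ref{thm.AD} the measures $\nuS{\p_k}$ converge to $\nu$, so they are also tight. The claim follows.
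\end{proof}

\section{Setup for the Proofs}
In this section we compute the density of $\nuG{\p}$ with respect to $\nuS{\p}$, in a form that remains valid at conjugate points.

\subsect{The Density $\rho_\p$}
The vectors $w_i=h_i'(0)$ are linear coordinates on $T_\sigma\Hp(M)$. Let $Q$ be the matrix of
\[
G_\p(X,X)=\sum_{i=1}^n\Delta_i\int_0^1|h_i(t)|^2dt
\]
in these coordinates. Varying $\xi_i$ alone in the direction $v$ gives $w_j=0$ for $j<i$ and $w_i=v$. The change of basis between $\partial/\partial\xi$ and the coordinates $w$ is thus triangular with unit diagonal, and $d\Vol_{G_\p}=\sqrt{\det Q}\,d\xi$.

When $M=\re^d$, all $A_i$ vanish and $Q$ is a constant matrix $Q_0$. Hence $Z_{G_\p}=\sqrt{\det Q_0}\prod_i(2\pi\Delta_i)^{d/2}$, and
\begin{equation}\label{eq.rho}
d\nuG{\p}=\rho_\p\,d\nuS{\p},\qquad\rho_\p=\sqrt{\det Q/\det Q_0}.
\end{equation}

\subsect{The Matrix $\cK$}
Let $A$ be a continuous map from $[0,1]$ to the symmetric $d\times d$ matrices. For $z\in\re^{2d}$, let $h_z$ solve $h''=Ah$ with $(h(0),h'(0))=z$. Define three $2d\times2d$ matrices, the first one symmetric, by
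\begin{gather*}
\langle\sG(A)z,z\rangle=\int_0^1|h_z|^2dt,\qquad\sB(A)z=(h_z(0),-h_z(1)),\\
\sK(A)=\sB(A)\sG(A)^{-1}\sB(A)^T .
\end{gather*}
The matrix $\sB(A)$ is singular when the endpoints are conjugate, but $\sG(A)$ is always positive definite. Proposition \ref{prop.ODE} in the Appendix shows that $\sK(0)=k_0\otimes I$ and that the first order term of $\sK(A)$ is $k_1\otimes A(0)$, where
\begin{equation}\label{eq.k01}
k_0=\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad k_1=\frac1{15}\begin{pmatrix}4&-1\\-1&4\end{pmatrix}.
\end{equation}

For $y=(y_0,\dots,y_{n-1})$ with scalar or vector entries, let $\pi_iy=(y_{i-1},y_i)$, where $y_n=0$. Put
\[
\cK=\sum_{i=1}^n\Delta_i^{-1}\pi_i^T\sK(A_i)\pi_i .
\]
By Eq.~\eqref{eq.KP}, its value in flat space is $\cK_0=K_\p\otimes I$.

\begin{prop}\label{prop.det}
For every $\sigma\in\Hp(M)$ the matrix $\cK$ is positive definite, and
\[
\rho_\p^2=\frac{\det\cK}{\det\cK_0}\prod_{i=1}^n\frac{\det\sG(A_i)}{\det\sG(0)}.
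\]
\end{prop}
\begin{proof}
Consider all $n$-tuples of solutions of Eq.~\eqref{eq.jacobi}, with no matching conditions. Use the coordinates $z_i=(h_i(0),h_i'(0))$. The form $\sum_i\Delta_i\int|h_i|^2$ has matrix $\mathbf G=\bigoplus_i\Delta_i\sG(A_i)$. The jumps are given by
\[
Jz=\sum_i\pi_i^T\sB(A_i)z_i=\big(h_1(0),\,h_2(0)-h_1(1),\,\dots,\,h_n(0)-h_{n-1}(1)\big).
\]
Thus $\ker J=T_\sigma\Hp(M)$ and
\begin{equation}\label{eq.JGJ}
\cK=J\mathbf G^{-1}J^T .
\end{equation}

Since $h_{i-1}(1)$ depends only on $z_{i-1}$, the map $Lz=(w,Jz)$ is triangular with unit diagonal after a permutation of coordinates. Therefore $\widetilde{\mathbf G}=(L^{-1})^T\mathbf GL^{-1}$ is positive definite and has the same determinant as $\mathbf G$. Its upper left block is $Q$. The lower right block of its inverse $L\mathbf G^{-1}L^T$ is $\cK$. So $\cK$ is positive definite, and $\cK^{-1}$ is the Schur complement of $Q$ in $\widetilde{\mathbf G}$. This gives $\det Q=\det\mathbf G\det\cK$. Now divide by the same identity in flat space.
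\end{proof}

Let $\Gamma^{(i)}=\Delta_i^{-1}\pi_i\Gamma\pi_i^T$, a $2\times2$ matrix. Eq.~\eqref{eq.tau} can then be written
\begin{equation}\label{eq.tau2}
\tau_i=\tfrac1{15}+\tfrac12\tr\big(k_1\Gamma^{(i)}\big).
\end{equation}

\begin{lem}\label{lem.logdet}
We have $0\leq\Gamma^{(i)}\leq\frac12I$. With $E_i=\sK(A_i)-\sK(0)$,
\[
\log\frac{\det\cK}{\det\cK_0}\leq\sum_{i=1}^n\tr\big(E_i(\Gamma^{(i)}\otimes I)\big).
\]
If $\max_i\|E_i\|\leq1$, the two sides differ by at most $d\sum_i\|E_i\|^2$.
\end{lem}
\begin{proof}
Let $U_i=\Delta_i^{-1/2}\pi_i\cK_0^{-1/2}$, and let $U$ be the matrix with block rows $U_1,\dots,U_n$. Since $\sum_iU_i^T\sK(0)U_i=I$ and $\sK(0)\geq2I$, we have $\|U\|^2\leq\frac12$. The first claim follows from $U_iU_i^T=\Gamma^{(i)}\otimes I$.

Next, $\cK_0^{-1/2}\cK\cK_0^{-1/2}=I+E$ with $E=U^T(\bigoplus_iE_i)U$. The sum in the statement is $\tr E$. The eigenvalues $x$ of $E$ exceed $-1$, so the inequality follows from $\log(1+x)\leq x$.

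If $\max_i\|E_i\|\leq1$, then $|x|\leq\frac12$ and $|\log(1+x)-x|\leq x^2$. The two sides then differ by at most $\tr E^2\leq\frac14\sum_i\tr E_i^2\leq d\sum_i\|E_i\|^2$.
\end{proof}

\section{Properties of $\tau_\p$}
This section concerns only the partition, and its constants are absolute. Let $\theta=\sqrt3-2\in(-1,0)$, so that $\theta^2+4\theta+1=0$. Let $\delta_j=|\Delta_{j+1}-\Delta_j|$.

\begin{thm}\label{thm.tau}
For every partition, $\frac1{15}\leq\tau_i\leq\frac15$, and
\begin{align}
\Delta_i(\tau_i-\tfrac1{15})&\leq\min(\Delta_{i-1},\Delta_i)+\min(\Delta_i,\Delta_{i+1}),&&2\leq i\leq n-1,\label{eq.low}\\
\Delta_i|\tau_i-\tau_G|&\leq C\sum_{j=0}^n|\theta|^{|i-j|}\delta_j,&&1\leq i\leq n,\label{eq.local}\\
\int_a^b\tau_\p\,ds&\leq\tau_G(b-a)+C|\p|,&&0\leq a<b\leq1,\label{eq.up}\\
\int_0^1\tau_\p\,ds&\leq\tau_G-\frac{V(\p)^2}{320}+C|\p|.\label{eq.strict}
\end{align}
In particular, summing Eq.~\eqref{eq.local} over $i$ gives
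\begin{equation}\label{eq.L1tau}
\int_0^1|\tau_\p-\tau_G|\,ds\leq CV(\p).
\end{equation}
\end{thm}
\begin{proof}
The matrix $k_1$ is positive definite with trace $\frac8{15}$. So the first assertion follows from Eq.~\eqref{eq.tau2} and Lemma \ref{lem.logdet}.

Consider the real functions $h$ on $[0,1]$ that are affine on each $(s_{i-1},s_i)$. Let $Jh=(h(s_k+)-h(s_k-))_{k=0}^{n-1}$, where $h(0-)=0$. The kernel of $J$ is spanned by the continuous hat functions $\varphi_1,\dots,\varphi_n$, where $\varphi_j$ is $1$ at $s_j$ and $0$ at the other partition points. Let $\Pi$ be the $L^2$ orthogonal projection onto this kernel.

The scalar flat case of Eq.~\eqref{eq.JGJ} says that $\Gamma=(J\mathbf G^{-1}J^T)^{-1}$. Hence $\langle\Gamma y,y\rangle$ is the minimum of $\|h\|_2^2$ subject to $Jh=y$. Equivalently,
\begin{equation}\label{eq.min}
\langle\Gamma y,y\rangle=\|h\|_2^2-\|\Pi h\|_2^2\qquad\text{whenever }Jh=y.
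\end{equation}

Let $e_k$ be the unit vector with index $k$, where $1\leq k\leq n-1$. Both $h=\varphi_k1_{(s_k,1]}$ and $h=-\varphi_k1_{[0,s_k)}$ satisfy $Jh=e_k$. Therefore $\Gamma_{k,k}\leq\frac13\min(\Delta_k,\Delta_{k+1})$. Together with $2|\Gamma_{i-1,i}|\leq\Gamma_{i-1,i-1}+\Gamma_{i,i}$, this proves Eq.~\eqref{eq.low}.

For the other estimates we use the function that would be optimal on an infinite equally spaced grid. Let $\chi$ be the odd function on $\re\setminus\{0\}$ that is affine between consecutive integers and continuous away from $0$, with $\chi(j+)=\frac12\theta^j$ for integers $j\geq0$. For $1\leq k\leq n-1$ define
\[
\chi_k(s_{j-1}+t\Delta_j)=\chi(j-1+t-k),\qquad 0<t<1,\quad2\leq j\leq n.
\]
On $(0,s_1)$, let $\chi_k$ pass affinely from $0$ to the left limit of $\chi$ at $1-k$. Then $J\chi_k=e_k$, and $|\chi_k|\leq C|\theta|^k$ on $(0,s_2)$.

Put $\Phi(x,y)=4x^2-2xy+4y^2=3x^2+3y^2+(x-y)^2$. For $2\leq i\leq n-1$, Eqs.~\eqref{eq.tau} and \eqref{eq.min} give
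\begin{equation}\label{eq.split}
\begin{gathered}
30\Delta_i(\tau_i-\tfrac1{15})=\int_0^1\Phi(\chi_{i-1},\chi_i)\,ds-D_i,\\
D_i:=\int_0^1\Phi(\Pi\chi_{i-1},\Pi\chi_i)\,ds.
\end{gathered}
\end{equation}
We treat the two terms in turn.

\begin{claim}\label{claim.1}
There are absolute constants $c_m$, $m\in\mathbb Z$, with $0\leq c_m\leq C|\theta|^{|m|}$ and $\sum_mc_m=30(\tau_G-\frac1{15})$, such that
\[
\int_0^1\Phi(\chi_{i-1},\chi_i)\,ds=\sum_mc_m\Delta_{i+m}+O(|\theta|^i\Delta_1).
\]
\end{claim}
Take $c_m=\int_m^{m+1}\Phi(\chi(t),\chi(t-1))\,dt$. For $j\geq2$ the $j$th interval contributes exactly $c_{j-i}\Delta_j$. The first interval accounts for the error term.

It remains to sum the $c_m$. We have
\[
\int_\re\chi^2=\frac{1+\theta+\theta^2}{6(1-\theta^2)}=\frac1{4\sqrt3}.
\]
Moreover $\chi(t)=\theta\chi(t-1)$ for $t>1$, and $\chi(t-1)=\theta\chi(t)$ for $t<0$, while
\[
\int_0^1\chi(t)\chi(t-1)\,dt=-\tfrac1{24}(1+4\theta+\theta^2)=0.
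\]
Thus $\int_\re\chi(t)\chi(t-1)\,dt=\theta/(4\sqrt3)$, and
\[
\sum_mc_m=\frac{8-2\theta}{4\sqrt3}=\sqrt3-\frac12=30\Big(\tau_G-\frac1{15}\Big).
\]

\begin{claim}\label{claim.2}
For $2\leq i\leq n-1$,
\[
\frac3{16}\,\frac{\delta_i^2}{\Delta_i+\Delta_{i+1}}\leq D_i\leq C\sum_{j=0}^n|\theta|^{|i-j|}\delta_j.
\]
\end{claim}
Integrating over the two halves of a hat, and using $2+\theta=\sqrt3=-(2+\theta^{-1})$, gives
\begin{equation}\label{eq.hat}
\langle\chi_k,\varphi_j\rangle=\frac{\sqrt3}{12}\,\theta^{|j-k|}(\Delta_{j+1}-\Delta_j),\qquad2\leq j\leq n.
\end{equation}
Since $\|\varphi_i\|_2^2=\frac13(\Delta_i+\Delta_{i+1})$, the lower bound follows from
\[
D_i\geq3\|\Pi\chi_i\|_2^2\geq3\langle\chi_i,\varphi_i\rangle^2/\|\varphi_i\|_2^2 .
\]

For the upper bound, note that $\|\sum_jx_j\varphi_j\|_2^2\geq\frac16\sum_j(\Delta_j+\Delta_{j+1})x_j^2$. Consequently
\[
\|\Pi\chi_k\|_2^2\leq6\sum_{j=1}^n\frac{\langle\chi_k,\varphi_j\rangle^2}{\Delta_j+\Delta_{j+1}}.
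\]
By Eq.~\eqref{eq.hat} and $\delta_j\leq\Delta_j+\Delta_{j+1}$, a term with $j\geq2$ is at most $C|\theta|^{|j-k|}\delta_j$. The term with $j=1$ is at most $C|\theta|^k(\Delta_1+\Delta_2)\leq C|\theta|^k(2\delta_0+\delta_1)$. As $\Phi(x,y)\leq5(x^2+y^2)$, the claim follows.

\smallskip
We can now finish the proof. By Eq.~\eqref{eq.split} and Claim \ref{claim.1}, for $2\leq i\leq n-1$,
\begin{equation}\label{eq.key}
30\Delta_i(\tau_i-\tau_G)=\sum_mc_m(\Delta_{i+m}-\Delta_i)-D_i+O(|\theta|^i\delta_0).
\end{equation}
Bound $|\Delta_{i+m}-\Delta_i|$ by the sum of the intervening $\delta_j$, and apply Claim \ref{claim.2}. This proves Eq.~\eqref{eq.local} for these $i$. It also holds for $i=1$ and $i=n$, because $\Delta_1=\delta_0$ and $\Delta_n=\delta_n$.

Let $\mathcal I\subset\{2,\dots,n-1\}$ be a set of consecutive integers. By cancellation, $|\sum_{i\in\mathcal I}(\Delta_{i+m}-\Delta_i)|\leq|m||\p|$. So Eq.~\eqref{eq.key} and Claim \ref{claim.2} give
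\[
\sum_{i\in\mathcal I}\Delta_i(\tau_i-\tau_G)\leq C|\p|-\frac1{160}\sum_{i\in\mathcal I}\frac{\delta_i^2}{\Delta_i+\Delta_{i+1}}.
\]
Up to a set of length at most $4|\p|$, the interval $[a,b]$ is the union of the partition intervals indexed by such an $\mathcal I$. This proves Eq.~\eqref{eq.up}.

For Eq.~\eqref{eq.strict}, take $\mathcal I=\{2,\dots,n-1\}$. By the Cauchy--Schwarz inequality, $V(\p)^2\leq2\sum_{j=0}^n\delta_j^2/(\Delta_j+\Delta_{j+1})$. Each of the terms with $j=0,1,n$ is at most $|\p|$.
\end{proof}

\begin{cor}\label{cor.limits}
The weak limits of sequences $\tau_{\p_k}$ with $|\p_k|\to0$ are exactly the measurable functions with values in $[\frac1{15},\tau_G]$, up to null sets.
\end{cor}
\begin{proof}
Every limit takes values in this interval, by $\tau_\p\geq\frac1{15}$, Eq.~\eqref{eq.up} and Lebesgue's differentiation theorem.

Conversely, let $S$ be a union of some of the intervals $[\frac{j-1}m,\frac jm]$, and let $l$ be a large multiple of $m$. Cut $[0,1]$ into $l$ equal cells. Split each cell not contained in $S$ into an initial piece of length $l^{-2}$ and a remainder. Call the resulting partition $\p$.

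Of any two adjacent intervals outside $S$, one has length $l^{-2}$. Apply Eq.~\eqref{eq.low}, using instead $\tau_i\leq\frac15$ for the two end intervals of each component of $S^c$. This gives $\int_{S^c}|\tau_\p-\frac1{15}|\leq Cm/l$.

Next, $\delta_j=0$ when $s_j$ is interior to $S$, and $\delta_j\leq1/l$ for all $j$. So Eq.~\eqref{eq.local} gives $\int_S|\tau_\p-\tau_G|\leq Cm/l$.

Letting $l\to\infty$, we see that $\tau_G1_S+\frac1{15}1_{S^c}$ is a limit. Such functions are weakly dense among the functions with values in $[\frac1{15},\tau_G]$, since their averages over the cells of any fixed grid can approximate arbitrary numbers in that interval. The weak topology is metrizable on bounded subsets of $L^2[0,1]$, so a diagonal argument completes the proof.
\end{proof}

\section{Size Estimates and Uniform Integrability}
All estimates in this section hold for every partition, whatever its mesh.

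\subsect{Bounds on $\rho_\p$}
\begin{prop}\label{prop.moment}
On all of $\Hp(M)$, $\log\rho_\p\leq C\sum_i\psi(\sqrt{a_i})$. Consequently, for all $r>0$,
\[
\E\big[\rho_\p^2\,1_{W_r}\big]\leq e^{C\kappa(r)}.
\]
\end{prop}
\begin{proof}
Proposition \ref{prop.det} and Lemma \ref{lem.logdet} give
\[
2\log\rho_\p\leq\sum_{i=1}^n\Big(\log\frac{\det\sG(A_i)}{\det\sG(0)}+d\,\|\sK(A_i)-\sK(0)\|\Big).
\]
The first claim now follows from Eq.~\eqref{eq.global}. On $W_r$ we have $\sqrt{a_i}\leq\sqrt{\kappa(r)}\,|\xi_i|$, so the second follows from Lemma \ref{lem.gauss}.
\end{proof}

\subsect{Paths That Leave a Large Ball}
\begin{lem}\label{lem.tail}
If $\kappa(r)=o(r^2)$, there is an $r_0=r_0(M,o)$ such that $\nuS{\p}(W_r^c)\leq2e^{-cr^2}$ for all $r\geq r_0$ and all $\p$.
\end{lem}
\begin{proof}
The function $F=(1+\dist(o,\cdot)^2)^{1/2}$ is $1$-Lipschitz. The Hessian comparison theorem holds in the support sense across the cut locus \cite[Chapter 12]{Pe}. Since $x\coth x\leq1+x$, it bounds the Hessian of $\frac12\dist(o,\cdot)^2$ on the open ball $B(o,r)$ from above by $(1+\sqrt{\kappa(r)}\dist(o,\cdot))g$. The Hessian of $F$ there is thus at most $\Lambda g$, where $\Lambda=1+\sqrt{\kappa(r)}$. In other words,
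\[
t\mapsto F(\gamma(t))-\tfrac12\Lambda|\gamma'|^2t^2
\]
is concave along every geodesic $\gamma$ in $B(o,r)$.

As $r$ is arbitrary, the right derivative $D_x(v)$ of $F(\exp_xtv)$ at $t=0$ exists for all $x$ and $v$, and $D_x(v)+D_x(-v)\leq0$. With $x=\sigma(s_{i-1})$ and $v=u(s_{i-1})\xi_i$, set
\[
\eta_i=\tfrac12\big(D_x(v)-D_x(-v)\big).
\]
Then $D_x(v)\leq\eta_i$ and $|\eta_i|\leq|\xi_i|$. Given $\xi_1,\dots,\xi_{i-1}$, the law of $\eta_i$ is symmetric.

Let $\lambda\geq\Lambda$. If the $i$th segment lies in $B(o,r)$, concavity and the Lipschitz bound give
\[
F(\sigma(s_i))-F(\sigma(s_{i-1}))-\eta_i\leq\min\big(\tfrac12\Lambda|\xi_i|^2,\,2|\xi_i|\big)\leq\tfrac2\lambda\psi(\lambda|\xi_i|).
\]
Suppose that $\sigma$ first reaches distance $r$ during $(s_{k-1},s_k]$. Then $r\leq F(\sigma(s_{k-1}))+|\xi_k|$, and $|\xi_k|\leq1+\lambda^{-1}\psi(\lambda|\xi_k|)$. Hence
\[
r\leq2+\max_{0\leq j\leq n}\sum_{i\leq j}\eta_i+\frac2\lambda\sum_{i=1}^n\psi(\lambda|\xi_i|).
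\]
If $r\geq6$, one of the last two terms is at least $r/3$.

Let $C_1=4+4d$. By symmetry, the inequality $\log\cosh x\leq\psi(x)$ and Lemma \ref{lem.gauss},
\[
\E\,e^{\lambda\sum_i\eta_i}\leq\prod_i\E\cosh(\lambda|\xi_i|)\leq\E\,e^{2\sum_i\psi(\lambda|\xi_i|)}\leq e^{C_1\lambda^2}.
\]
The inequalities of Doob and Markov now give $\nuS{\p}(W_r^c)\leq2e^{-\lambda r/3+C_1\lambda^2}$. Take $\lambda=r/(6C_1)$, which is at least $\Lambda$ for all large $r$.
\end{proof}

\begin{thm}\label{thm.UI}
If $\kappa(r)=o(r^2)$, there is an $r_1=r_1(M,o)$ such that $\nuG{\p}(W_r^c)\leq e^{-cr^2}$ for all $r\geq r_1$ and all $\p$. Moreover $\sup_\p\nuG{\p}(\Hp(M))<\infty$.
\end{thm}
\begin{proof}
By the Cauchy--Schwarz inequality, Proposition \ref{prop.moment} and Lemma \ref{lem.tail},
\[
\nuG{\p}(W_{t+1}\setminus W_t)^2\leq2e^{C\kappa(t+1)-ct^2}\leq e^{-ct^2/2}
\]
for all large $t$. Take square roots and sum over $t=r,r+1,\dots$ to get the first claim, with a smaller $c$. The second follows because $\nuG{\p}(W_{r_1})^2\leq e^{C\kappa(r_1)}$.
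\end{proof}

\section{The Space $\Hpe$}
Let $\Hpe$ be the set of $\sigma\in\Hp(M)$ with $\max_i|\xi_i|\leq\varepsilon$. On this set we can expand the density. No growth condition is needed in this section.

\begin{prop}\label{prop.expand}
There is an $a_*=a_*(d)>0$ such that, whenever $\max_ia_i\leq a_*$,
\[
\Big|\log\rho_\p+\sum_{i=1}^n\tau_i\langle\Ric_i\xi_i,\xi_i\rangle\Big|\leq C\sum_{i=1}^n(a_i^2+\omega_i).
\]
\end{prop}
\begin{proof}
For small $a_*$, Proposition \ref{prop.ODE} gives $\|E_i\|\leq Ca_i\leq1$ and $E_i=k_1\otimes A_i(0)+O(a_i^2+\omega_i)$. By Proposition \ref{prop.det}, Lemma \ref{lem.logdet} and Eq.~\eqref{eq.Gexp},
\[
2\log\rho_\p=\sum_i\Big(\frac2{15}+\tr\big(k_1\Gamma^{(i)}\big)\Big)\tr A_i(0)+O\Big(\sum_i(a_i^2+\omega_i)\Big).
\]
Now use Eqs.~\eqref{eq.tau2} and \eqref{eq.trace}.
\end{proof}

\begin{prop}\label{prop.L1}
For every $r>0$ and every $\p$,
\[
\E\big[\,|\rho_\p-e^{-Y_{\tau_\p}}|\,1_{W_r}\big]\leq C_r|\p|^{1/2}.
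\]
\end{prop}
\begin{proof}
Choose $\varepsilon\in(0,1]$ with $\kappa(r)\varepsilon^2\leq a_*$, and let
\[
\mathcal M=\sum_{i=1}^n\tau_i\,1_{\{\dist(o,\sigma(s_{i-1}))\leq r\}}\big(\langle\Ric_i\xi_i,\xi_i\rangle-\Delta_i\tr\Ric_i\big).
\]
The $\tau_i$ are deterministic, so the summands are martingale differences. Hence $\E\mathcal M^2\leq C_r\sum_i\Delta_i^2\leq C_r|\p|$.

On $W_r$ the scalar curvature varies by at most $C_r|\xi_i|$ along the $i$th segment. So Proposition \ref{prop.expand} and Eqs.~\eqref{eq.trace} and \eqref{eq.ai} give
\[
|\log\rho_\p+Y_{\tau_\p}|\leq|\mathcal M|+C_r\sum_i\big(|\xi_i|^3+\Delta_i|\xi_i|\big)\qquad\text{on }W_r\cap\Hpe.
\]
The right side has $L^2$ norm at most $C_r|\p|^{1/2}$, because $\sum_i\Delta_i^{3/2}\leq|\p|^{1/2}$. By Proposition \ref{prop.moment}, $(\rho_\p+e^{-Y_{\tau_\p}})1_{W_r}$ has $L^2$ norm at most $C_r$. The inequality $|e^x-e^y|\leq|x-y|(e^x+e^y)$ and Cauchy--Schwarz therefore bound the contribution of $W_r\cap\Hpe$.

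The complement of $\Hpe$ has probability at most $\varepsilon^{-4}\sum_i\E|\xi_i|^4\leq C_r|\p|$. A second use of Cauchy--Schwarz bounds its contribution.
\end{proof}

\section{The Proofs of the Main Theorems}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.partitions}]
The functions $\tau_{\p_k}$ are uniformly bounded, so (a) follows from weak compactness and Corollary \ref{cor.limits}.

Suppose that $\tau_{\p_k}\rightharpoonup\tau$. If $f$ is bounded, continuous and zero outside $W_r$, then Eq.~\eqref{eq.rho}, Proposition \ref{prop.L1} and Corollary \ref{cor.AD} give $\int f\,d\nuG{\p_k}\to\int f\,d\nu_\tau$. This is the last assertion of Theorem \ref{thm.partitions}.

Now let $\kappa(r)=o(r^2)$, and choose continuous functions $\zeta_r$ with $1_{W_r}\leq\zeta_r\leq1_{W_{r+1}}$. For $r\geq r_1$ and $r'\geq r+1$, the convergence just proved and Theorem \ref{thm.UI} give $\int(\zeta_{r'}-\zeta_r)\,d\nu_\tau\leq e^{-cr^2}$. By Fatou's lemma, $\int(1-\zeta_r)\,d\nu_\tau\leq e^{-cr^2}$, so $\nu_\tau$ is finite. For bounded continuous $f$, writing $f=f\zeta_r+f(1-\zeta_r)$ gives
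\[
\limsup_k\Big|\int f\,d\nuG{\p_k}-\int f\,d\nu_\tau\Big|\leq2\|f\|_\infty e^{-cr^2}.
\]
Letting $r\to\infty$ proves (b).

If $V(\p_k)\to0$, then $\tau_{\p_k}\rightharpoonup\tau_G$ by Eq.~\eqref{eq.L1tau}, and so $\nuG{\p_k}\Rightarrow\nu_{\tau_G}$. An equally spaced partition has $V(\p)=2/n$. This proves Theorem \ref{thm.main} and one direction of (c).

For the other direction, suppose that $\nuG{\p_k}\Rightarrow\nu_{\tau_G}$ and that $\Scal(x)\neq0$ for some $x$. Let $\tau$ be any subsequential weak limit of $\tau_{\p_k}$. By (b), $\nu_\tau=\nu_{\tau_G}$, so $Y_{\tau-\tau_G}=0$ almost everywhere for $\nu$. This function is continuous, and $\nu$ charges every non-empty open set by the support theorem. Hence $Y_{\tau-\tau_G}$ vanishes identically.

Evaluate it on paths that follow a fixed geodesic to $x$ during $[0,t]$ and then rest at $x$. Letting $t\to0$ gives $\int_0^1\tau=\tau_G$. As this holds for every subsequential limit, $\int_0^1\tau_{\p_k}\to\tau_G$. Eq.~\eqref{eq.strict} now forces $V(\p_k)\to0$.
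\end{proof}

\subsect{The Rate of Convergence}
\begin{proof}[Proof of Theorem \ref{thm.rate}]
In this proof constants may depend on $M$. Since $W_r=W(M)$ for large $r$, Proposition \ref{prop.L1} lets us replace $\nuG{\p}$ by $e^{-Y_{\tau_\p}}\nuS{\p}$.

Under both $\nu$ and $\nuS{\p}$, the mean of $\dist(\sigma(s_{i-1}),\sigma(s))$ is at most $C\Delta_i^{1/2}$ for $s\in[s_{i-1},s_i]$. At a cost of $C|\p|^{1/2}$ we may therefore replace $Y_{\tau_\p}$ in both measures by $\sum_i\tau_i\Delta_i\Scal(\sigma(s_{i-1}))$. This is a bounded function of $\ev(\sigma)$, so it remains to show that
\begin{equation}\label{eq.TV}
\|\ev_*\nuS{\p}-\ev_*\nu\|_{\mathrm{TV}}\leq C|\p|^{1/2}.
\end{equation}

Both measures in Eq.~\eqref{eq.TV} are laws of Markov chains. Their transition densities over a time $t$ are the density $q_t(x,\cdot)$ of $\exp_x(\sqrt tZ)$, with $Z$ standard Gaussian in $T_xM$, and the heat kernel $p_t(x,\cdot)$. The density $q_t$ exists because the critical points of $\exp_x$ form a null set.

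Let $\iota$ be half the injectivity radius, write $\ell=\dist(x,y)$, and put
\[
\gamma_t(x,y)=(2\pi t)^{-d/2}e^{-\ell^2/2t}1_{\{\ell\leq\iota\}}.
\]
We use two standard facts, valid uniformly for $0<t\leq1$ (see \cite[Chapter 5]{Hs}). They are $p_t=\gamma_t\,(1+O(t+\ell^2))$ for $\ell\leq\iota$, and $\int\ell^4p_t(x,y)\,dy\leq Ct^2$. The Jacobian of $\exp_x$ is $1+O(\ell^2)$ for $\ell\leq\iota$. Thus each of $p_t$ and $q_t$ is the sum of a non-negative function $\gamma_t\,(1+O(t+\ell^2))$ and a non-negative function of mass $O(t^2)$.

Since $|\sqrt{1+x}-1|\leq|x|$ and $\sqrt{x+y}-\sqrt x\leq\sqrt y$, both $\sqrt{p_t}$ and $\sqrt{q_t}$ are within $Ct$ of $\sqrt{\gamma_t}$ in $L^2(dy)$. Hence
\[
\int_M\sqrt{p_t(x,y)q_t(x,y)}\,dy\geq1-Ct^2\qquad\text{for all }x.
\]
Let $\mathbf p$ and $\mathbf q$ be the joint densities of the two chains on $M^n$. Integrating out the variables from last to first gives $\int\sqrt{\mathbf p\mathbf q}\geq1-C\sum_i\Delta_i^2$. Therefore
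\[
\|\mathbf p-\mathbf q\|_1\leq2\|\sqrt{\mathbf p}-\sqrt{\mathbf q}\|_2\leq C|\p|^{1/2},
\]
which is Eq.~\eqref{eq.TV}. For equal spacing, Eq.~\eqref{eq.L1tau} lets us replace $\tau_\p$ by $\tau_G$ at a cost of $C/n$.

For the lower bound let $M=S^3$, let $\p$ be equally spaced, and put $\varepsilon=n^{-2/5}$ and $T=\sum_i|\xi_i|^2-3$. Here $\Ric=2I$, $\Scal=6$, $a_i=|\xi_i|^2$ and $\omega_i=0$. By Eq.~\eqref{eq.L1tau}, $\sum_i|\tau_i-\tau_G|\leq C$. So for large $n$, Proposition \ref{prop.expand} gives
\[
\log\rho_\p=-6\tau_G-2\tau_GT+O(n^{-3/5})\qquad\text{on }\Hpe.
\]

The map $\ev$ is injective on $\Hpe$. Let $\hat\rho$ be the density of $\ev_*\nu_{\tau_G}$ with respect to $\ev_*(1_{\Hpe}\nuS{\p})$ on $\ev(\Hpe)$, viewed as a function on $\Hpe$. The Jacobian of the exponential map is $(\sin\ell/\ell)^2$, and the explicit heat kernel of $S^3$ satisfies
\[
p_t=(2\pi t)^{-3/2}e^{t/2}\frac{\ell}{\sin\ell}\,e^{-\ell^2/2t}\big(1+O(e^{-1/t})\big),\qquad\ell\leq1,\ t\leq1.
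\]
Therefore
\[
\log\hat\rho=-6\tau_G+\frac12+\sum_i\log\frac{\sin|\xi_i|}{|\xi_i|}+O(ne^{-n})=-6\tau_G-\frac T6+O(n^{-3/5}).
\]

The complement of $\Hpe$ has $\nuS{\p}$-measure $O(n^{-k})$ for every $k$. By Proposition \ref{prop.moment}, the same holds for $\nuG{\p}$. By the central limit theorem, the event $\{1\leq\sqrt n\,T\leq2\}\cap\Hpe$ has $\nuS{\p}$-probability bounded below for large $n$. On this event $|\rho_\p-\hat\rho|\geq cn^{-1/2}$, because $2\tau_G\neq\frac16$. The total variation distance is at least
\[
\E\big[|\rho_\p-\hat\rho|1_{\Hpe}\big]-\nuG{\p}(\Hp(M)\setminus\Hpe),
\]
which gives the lower bound.
\end{proof}

\subsect{Failure at Quadratic Growth}
\begin{proof}[Proof of Theorem \ref{thm.example}]
Let $(N,g_N)$ be a K3 surface with a Ricci-flat metric \cite{Ya}. It is a closed simply connected four-manifold with second Betti number $22$. We need two known facts about it.

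First, $N$ is rationally hyperbolic, so the sums $\sum_{j\leq m}\dim H_j(\Omega N;\mathbb Q)$ for its loop space grow exponentially in $m$ \cite[Section 33]{FHT}. Second, by Morse theory and a theorem of Gromov \cite{Gr} (see \cite[Chapter 5]{Pa}), there is a $C_N$ such that for every $m\geq1$, any two non-conjugate points of $N$ are joined by at least that many geodesics of length at most $C_Nm$. Hence there are $\beta,\ell_0>0$ with the following property: for $\ell\geq\ell_0$, any two non-conjugate points are joined by at least $e^{\beta\ell}$ geodesics of length at most $\ell$.

Put $\alpha=\beta/6$ and
\[
M=\re\times N,\qquad g=dx^2+b(x)^2g_N,\qquad b(x)=\alpha(1+x^2)^{-1/2},\qquad o=(0,p_0).
\]
This warped product is complete. The eigenvalues of its Ricci tensor are $-4b''/b$ and $-b''/b-3(b'/b)^2$, which are bounded. Its sectional curvatures are convex combinations of $-b''/b$ and $(\sec_N-b'^2)/b^2$. So $\kappa(r)=O(r^2)$.

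Fix $\p$, allow constants to depend on $M$ and $\p$, and let $L$ be large. Let $\mathcal A_L\subset\Hp(M)$ be the set where $|\xi_i|\leq2\Delta_iL+1$ for all $i$. We count the paths in $\mathcal A_L$ with prescribed vertices
\[
(x_i,p_i)\in B_i:=[s_iL,s_iL+1]\times N,\qquad1\leq i\leq n,
\]
and we set $x_0=0$. For almost every choice, consecutive points $p_{i-1},p_i$ are distinct and non-conjugate, by Sard's theorem.

Let $\gamma:\re\to N$ be a unit speed geodesic with $\gamma(0)=p_{i-1}$ and $\gamma(l)=p_i$, where $0<l\leq\ell_i:=\Delta_is_iL^2/\alpha$. The map $(x,t)\mapsto(x,\gamma(t))$ is a totally geodesic isometric immersion of the complete surface $(\re^2,dx^2+b(x)^2dt^2)$ into $M$. In that surface, a shortest geodesic from $(x_{i-1},0)$ to $(x_i,l)$ has length at most
\[
|x_i-x_{i-1}|+b(x_i)\,l\leq2\Delta_iL+1.
\]
Along it $b(x)^2t'$ is constant, so $t$ is monotone. Its image in $M$ thus projects to a reparametrization of $\gamma|_{[0,l]}$. Different geodesic segments in $N$ therefore give different geodesic segments in $M$.

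Since $\sum_i\Delta_is_i\geq\frac12$, almost every point of $B_1\times\dots\times B_n$ has at least $\exp(\beta\sum_i\ell_i)\geq e^{3L^2}$ preimages in $\mathcal A_L$ under $\ev$. This product set has volume at least $cL^{-4n}$.

Paths in $\mathcal A_L$ lie in $W_{2L+n}$, so they have $\sqrt{a_i}\leq CL^2$ by Eq.~\eqref{eq.ai}. By Eq.~\eqref{eq.endpoint}, $G_\p(X,X)\geq cL^{-2}\sum_i|X(s_i)|^2$ on $\mathcal A_L$. The area formula now gives
\[
\Vol_{G_\p}(\mathcal A_L)\geq cL^{-5n}\cdot L^{-4n}e^{3L^2}.
\]
Finally, $\frac12\int_0^1|\sigma'|^2ds\leq2L^2+2nL+C$ on $\mathcal A_L$. Hence
\[
\nuG{\p}(\Hp(M))\geq cL^{-9n}e^{L^2-2nL},
\]
and the right side tends to infinity with $L$.
\end{proof}

\begin{rmk*}
The same proof gives infinite mass for the Riemann sum metric $\sum_i\Delta_i|X(s_i)|^2$ of \cite{AD}. So for that metric too, stochastic completeness and finiteness of the limit measure do not imply convergence. In particular, part (2) of \cite[Theorem 1.1]{Wu} needs a further hypothesis.
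\end{rmk*}

\section{Appendix}
\subsect{ODE Estimates}
\begin{prop}\label{prop.ODE}
Let $A$ be a continuous map from $[0,1]$ to the symmetric $d\times d$ matrices. Put $a=\sup_t\|A(t)\|$ and $\omega=\sup_t\|A(t)-A(0)\|$. There is an $a_0=a_0(d)\in(0,1]$ such that, for $a\leq a_0$,
\begin{align}
\log\frac{\det\sG(A)}{\det\sG(0)}&=\frac2{15}\tr A(0)+O(a^2+\omega),\label{eq.Gexp}\\
\sK(A)&=k_0\otimes I+k_1\otimes A(0)+O(a^2+\omega),\label{eq.Kexp}
\end{align}
with $k_0,k_1$ as in Eq.~\eqref{eq.k01}. For every value of $a$, all solutions of $h''=Ah$ satisfy
\begin{equation}\label{eq.endpoint}
|h(0)|^2+|h(1)|^2\leq C(1+\sqrt a)\int_0^1|h|^2dt,
\end{equation}
and
\begin{equation}\label{eq.global}
\log\frac{\det\sG(A)}{\det\sG(0)}\leq C\psi(\sqrt a),\qquad\|\sK(A)-\sK(0)\|\leq C\psi(\sqrt a).
\end{equation}
\end{prop}
\begin{proof}
For $z=(v,w)$ we have $h_z(t)=v+tw+\int_0^t(t-s)A(s)h_z(s)\,ds$. Iteration gives
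\begin{equation}\label{eq.cosh}
|h_z(t)|\leq(|v|+|w|)\cosh(\sqrt a\,t),
\end{equation}
and, for $a\leq1$,
\[
h_z(t)=v+tw+A(0)\Big(\frac{t^2}2v+\frac{t^3}6w\Big)+O\big((a^2+\omega)|z|\big).
\]
Up to errors $O(a^2+\omega)$, it follows that $\sG(A)=g_0\otimes I+g_1\otimes A(0)$ and $\sB(A)=b_0\otimes I+b_1\otimes A(0)$, where
\begin{gather*}
g_0=\begin{pmatrix}1&1/2\\1/2&1/3\end{pmatrix},\qquad g_1=\begin{pmatrix}1/3&1/6\\1/6&1/15\end{pmatrix},\\
b_0=\begin{pmatrix}1&0\\-1&-1\end{pmatrix},\qquad b_1=\begin{pmatrix}0&0\\-1/2&-1/6\end{pmatrix}.
\end{gather*}
Since $\omega\leq2a$, we can expand the inverse and the determinant of $\sG(A)$ when $a$ is small. We compute
\[
g_0^{-1}=\begin{pmatrix}4&-6\\-6&12\end{pmatrix},\qquad P:=b_0g_0^{-1}=\begin{pmatrix}4&-6\\2&-6\end{pmatrix}.
\]
Then $\tr(g_0^{-1}g_1)=\frac2{15}$, which gives Eq.~\eqref{eq.Gexp}. Also $Pb_0^T=k_0$, and
\[
(b_1P^T+Pb_1^T)-Pg_1P^T=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}+\frac1{15}\begin{pmatrix}4&14\\14&4\end{pmatrix}=k_1,
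\]
which gives Eq.~\eqref{eq.Kexp}.

Next observe that
\[
\|\sK(A)\|=\|\sB(A)\sG(A)^{-1/2}\|^2=\sup_{z\neq0}\frac{|h_z(0)|^2+|h_z(1)|^2}{\int_0^1|h_z|^2dt}.
\]
So for $a\leq a_0$, Eqs.~\eqref{eq.endpoint} and \eqref{eq.global} follow from the two expansions.

For $a>a_0$, let $l=\sqrt{a_0/a}$. The functions $h(lt)$ and $h(1-lt)$ solve equations of the same type, with coefficients of norm at most $a_0$. Applying the case already proved to them gives $|h(0)|^2+|h(1)|^2\leq Cl^{-1}\int_0^1|h|^2dt$. This is Eq.~\eqref{eq.endpoint}, and it shows that $\|\sK(A)\|\leq C\sqrt a$. By Eq.~\eqref{eq.cosh}, $\log\det\sG(A)\leq C(1+\sqrt a)$. Since $1+\sqrt a\leq C\psi(\sqrt a)$ for $a>a_0$, Eq.~\eqref{eq.global} follows.
\end{proof}

\subsect{A Gaussian Inequality}
\begin{lem}\label{lem.gauss}
For all $p>0$, $\lambda\geq0$ and all partitions,
\[
\E\exp\Big\{p\sum_{i=1}^n\psi(\lambda|\xi_i|)\Big\}\leq e^{p(p+2d)\lambda^2}.
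\]
\end{lem}
\begin{proof}
Let $Z$ be a standard Gaussian vector in $\re^d$, and let $t\geq0$. If $pt^2\leq\frac14$, then
\[
\E\,e^{p\psi(t|Z|)}\leq\E\,e^{pt^2|Z|^2}=(1-2pt^2)^{-d/2}\leq e^{2dpt^2}.
\]
If $pt^2>\frac14$, we use $pt|Z|\leq\frac14|Z|^2+p^2t^2$ to get
\[
\E\,e^{p\psi(t|Z|)}\leq2^{d/2}e^{p^2t^2}\leq e^{p(p+2d)t^2}.
\]
Apply these bounds with $t=\lambda\sqrt{\Delta_i}$ and multiply over $i$.
\end{proof}

\end{document}
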